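\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,22cm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ex}{\operatorname{ex}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Cohesive cracks in three-dimensional elasticity]
{Optimal Regularity and Free Boundary\\ for Cohesive Cracks in Three-Dimensional Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every critical point of a cohesive fracture energy with a flat crack path is $C^{1,1/2}$ up to each side of the path. This holds for the Dirichlet energy of vector-valued maps, and for three-dimensional isotropic elasticity with any Poisson ratio in $(-1,1/2)$, with or without non-interpenetration. No smallness or symmetry is assumed, and the fracture energy density need only be $C^{1,1/2}$. At each point of the crack front, either the front is locally $C^{1,\alpha}$ or the opening vanishes to every order below two.
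\end{abstract}

\maketitle

\section{Introduction}

In the variational approach to fracture of Francfort and Marigo \cite{FM}, a crack results from the competition between elastic and surface energy. In Barenblatt's cohesive model \cite{Bar}, the surface energy depends on the opening of the crack. The total energy is not convex, and evolutions may pass through critical points that are not minimizers (see \cite{C}).

We study the regularity of these critical points when the crack lies in a given hyperplane. Write points of $\R^{n+1}$ as $(x,y)\in\R^n\times\R$, let $\Omega\subset\R^{n+1}$ be open, and set $\Omega'=\{x:(x,0)\in\Omega\}$. For $u\in H^1(\Omega\setminus\{y=0\};\R^m)$, with jump $[u]$ across $\{y=0\}$, the energy is
\[
E(u)=\int_{\Omega\setminus\{y=0\}}W(\nabla u)\,dx\,dy+\int_{\Omega'}g(|[u]|)\,dx .
\]
We call $u$ admissible if $[u]\in\cC$ a.e., and we consider two cases.
\begin{itemize}
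\item[(D)] $n\ge2$, $m\ge1$, $W(\nabla u)=\frac12|\nabla u|^2$, and $\cC=\R^m$.
\item[(L)] $n=2$, $m=3$, and $W(\nabla u)=\frac\mu4|\nabla u+\nabla u^T|^2+\frac\lambda2(\operatorname{div}u)^2$, with $\mu>0$ and $3\lambda+2\mu>0$. Either $\cC=\R^3$ or $\cC=\{p:p_3\ge0\}$.
\end{itemize}
The last choice, which we call the \emph{constrained case}, forbids interpenetration of the lips of the crack. On the density we assume
\begin{equation}\label{g}
g\in C^{1,1/2}_{\loc}([0,\infty)),\qquad 0\le g'\in L^\infty,\qquad g'(0)>0 .
\end{equation}
An admissible $u$ is a \emph{critical point} if
\begin{equation}\label{crit}
\int_{\Omega\setminus\{y=0\}}DW(\nabla u):\nabla(v-u)+\int_{\Omega'}g'(|[u]|)\big(|[v]|-|[u]|\big)\ge0
\end{equation}
for all admissible $v$ such that $v-u$ has compact support in $\Omega$. Local minimizers are critical points. The crack is $K_u=\{[u]\ne0\}$, and the free boundary $\partial K_u$ is its boundary in $\Omega'$.

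The closest earlier result is due to Caffarelli, Cagnetti and Figalli \cite{CCF}. They treat case (D) with $m=1$, for solutions that are odd in $y$ in a strip $\R^n\times(-A,A)$ and have $C^{2,\beta}$ boundary data vanishing at infinity. Assuming that $g'''$ is bounded and that $2A\|g''\|_{L^\infty}<1$, which forces uniqueness, they prove $C^{1,1/2}$ regularity of $u$ and $C^{1,\alpha}$ regularity of $\partial K_u$ near non-degenerate points. The main step is to separate the phases $\{[u]>0\}$ and $\{[u]<0\}$ by the maximum principle. For linear $g$, Allen, Lindgren and Petrosyan \cite{ALP} had obtained this separation from monotonicity formulas.

For the Lam\'e system with cracks and friction, difference quotients give regularity in Sobolev and Besov spaces \cite{KS}. Optimal regularity is known for the frictionless Signorini problem \cite{And}, where the nonlinear condition involves a single component. Here all components are coupled through the direction $[u]/|[u]|$. The same coupling occurs in the system $\Delta u=u/|u|$ of \cite{ASUW}, for whose optimal regularity see the recent preprint \cite{DTW}.

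Our main result removes the smallness, the symmetry and the global assumptions of \cite{CCF}, and covers full linear elasticity.

\begin{theorem}\label{main}
Assume \eqref{g}, and let $u$ be a critical point of $E$ in case \textup{(D)} or \textup{(L)}. Then $u$ is of class $C^{1,1/2}_{\loc}$ in $\Omega\cap\{y\ge0\}$ and in $\Omega\cap\{y\le0\}$.
\end{theorem}

The exponent is optimal. If $g(s)=s$, then $\operatorname{sgn}(y)\big(|y|+\Re(x_1+i|y|)^{3/2}\big)$ is a scalar critical point near the origin; multiplied by $\mathbf e_2$, it is one in case (L) with $\mu=1$. The exponent in \eqref{g} is also dictated by the conclusion. For $m=1$ we have $|\partial_yu|=g'(|[u]|)$ on $K_u$, so $u\in C^{1,1/2}$ forces $g'\in C^{0,1/2}$ near every positive value that $|[u]|$ takes with nonzero gradient.

The second result concerns the free boundary.

\begin{theorem}\label{fb}
Under the same assumptions, there is $\eps>0$ such that at every $z\in\partial K_u$
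\begin{equation}\label{expansion}
[u](x)=a_z\big((x-z)\cdot e_z\big)_+^{3/2}\,b_z+O(|x-z|^{3/2+\eps}),
\end{equation}
with $a_z\ge0$ and unit vectors $e_z\in\R^n$, $b_z\in\cC$. Moreover:
\begin{itemize}
\item[(i)] if $a_z>0$, then near $z$ the set $\partial K_u$ is a $C^{1,\eps/2}$ hypersurface of $\R^n$, and $K_u$ lies on one side of it;
\item[(ii)] if $a_z=0$, then $[u](x)=O(|x-z|^\omega)$ for every $\omega<2$.
\end{itemize}
\end{theorem}

The points treated in \cite[Theorem 1.2]{CCF} have order of vanishing $3/2$ by \cite[Proposition 6.2]{CCF}, so they fall under (i). We do not estimate the size of the set in (ii), and we do not treat curved paths or anisotropic materials.

The main obstacle is the possible presence of points where $[u]$ vanishes linearly and its direction is discontinuous, as at a vortex. In case (L) there is no maximum principle to exclude them. We use instead a weighted inequality for the operator that maps the jump to the traction. It shows that $|[u](x)|\,|x-z|^{-n-1}$ is integrable near every zero $z$ of $[u]$. Weighted positivity as a substitute for the maximum principle is an idea of Maz'ya; see \cite{Eil} for the fractional Laplacian, and \cite{LM} for the Lam\'e system, where positivity with the fundamental matrix as weight holds only for some elastic constants. Our weight is the hypersingular kernel of the operator, modified by an average over rotations by $2\pi/3$. With this modification we reach all elastic constants.

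We then argue by blow up and Liouville theorems, in the manner of \cite{Ser}. The only nontrivial profiles solve a scalar obstacle problem for an anisotropic operator of order one. For that problem we rely on the theory of \cite{CRS,FRS}, in the local form proved by Ros-Oton, Torres-Latorre and Weidner \cite{RTW}.

Section 2 fixes the notation, and Section 3 reduces the problem to the crack plane. Section 4 contains the weighted inequality, and Section 5 the facts we need on the scalar problem. Blow up profiles are classified in Section 6. Theorems \ref{main} and \ref{fb} are proved in Sections 7 and 8.

\section{Notation}

All balls $B_r(x)$ are in $\R^n$, and $B_r=B_r(0)$. We write $t_\pm=\max\{\pm t,0\}$, $\delta_h\psi=\psi(\cdot+h)-\psi$, $\Lambda=(-\Delta)^{1/2}$, and
\[
\ex_\psi(x,r)=\inf_{\ell\text{ affine}}\ \sup_{B_r(x)}|\psi-\ell| .
\]
A bound $\ex_\psi\le Cr$ controls $\psi$ locally in $C^{0,\beta}$, up to an affine function, for every $\beta<1$. A bound $\ex_\psi\le Cr^{1+\alpha}$ does the same in $C^{1,\alpha}$. Constants in estimates for a fixed critical point may depend on it. We pass to subsequences without mention. In case (L) we write $p=(p',p_3)$.

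Let $\hat p$ be the projection of $p\in\R^m$ on $\cC$. Then $p\cdot\hat p=|\hat p|^2$, and $p\cdot w\le\hat p\cdot w$ for $w\in\cC$. The \emph{cohesive law} for a pair $(\phi,\sigma)$, with threshold $\gamma$, is
\begin{equation}\label{law}
\phi\in\cC,\qquad|\hat\sigma|\le\gamma,\qquad\sigma\cdot\phi=\gamma|\phi|\qquad\text{a.e.}
\end{equation}
It implies that $\hat\sigma=\gamma\phi/|\phi|$ where $\phi\neq0$ and, in the constrained case, that $\sigma=\hat\sigma$ where $\phi_3>0$. It also gives $\sigma\cdot w\le\gamma|w|$ for $w\in\cC$, and therefore
\begin{equation}\label{mono}
\delta_h\sigma\cdot\delta_h\phi\ge-|\delta_h\gamma|\,|\delta_h\phi| .
\end{equation}

In case (D) we set $q=0$ and $M=\Lambda$. In case (L) we set
\[
q=\frac{\lambda}{3\lambda+4\mu}\in\Big(-\frac13,\frac13\Big),\qquad R_x=2\frac{x\otimes x}{|x|^2}-I,
\]
and $M$ is the Fourier multiplier with symbol $|\xi|\operatorname{diag}(I+qR_\xi,\,1+q)$. In both cases
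\[
M\psi(x)=\text{p.v.}\int\cK(h)\big(\psi(x)-\psi(x+h)\big)\,dh,
\]
where $\cK(h)=c_n|h|^{-n-1}I$ in case (D), and
\[
\cK(h)=\frac1{2\pi|h|^3}\operatorname{diag}(I+3qR_h,\,1+q)\qquad\text{in case (L).}
\]
The latter formula follows by differentiating twice the kernel $1/(2\pi|h|)$ of $\Lambda^{-1}$.

If $|\psi|\le C(1+|x|)^\omega$ with $\omega<2$, then $M\psi$ is defined on test functions with zero mean, hence up to an additive constant. Fix a radial $\eta_0\in C_c^\infty(B_1)$ with $\eta_0\geq0$ and $\int\eta_0=1$, and let $M_0\psi$ be the representative that vanishes on $\eta_0$. The operator $M_0$ annihilates affine functions. Under a uniform growth bound it is continuous from $H^{1/2}_\loc$ to $H^{-1/2}_\loc$.

For a unit vector $b$ and a scalar function $v$, let $L_bv=b\cdot M(vb)$. If $v$ grows, we use $M_0$ in place of $M$. If $L_bv$ is constant, the Fourier transform of $v$ is supported at the origin, so $v$ is affine. Since $3|q|<1$, the kernel $b\cdot\cK b$ is comparable to $|h|^{-n-1}$, uniformly in $b$. It is also strictly subharmonic away from the origin; in case (L) this follows from $\Delta r^{-3}=9r^{-5}$ and $\Delta(r^{-3}\cos2\theta)=5r^{-5}\cos2\theta$. Hence
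\begin{equation}\label{super}
v\ge0,\quad v\not\equiv0\quad\Longrightarrow\quad\Delta L_bv<0\ \text{ in the interior of }\{v=0\}.
\end{equation}

\section{Basic properties of the solution}

Let $u$ be a critical point. Our results are local, so after a translation and a dilation we assume $B_4\Subset\Omega'$. We set
\[
\phi=\zeta[u],\qquad\gamma=g'(|\phi|),
\]
where $0\le\zeta\in C_c^\infty(B_4)$ equals $1$ in $B_3$. Since the centre is arbitrary, any H\"older-type regularity that we prove for $\phi$ near the origin holds for $[u]$ throughout $\Omega'$, and hence for $\phi$ in all of $\R^n$.

By \eqref{crit}, $\operatorname{div}DW(\nabla u)=0$ away from $\{y=0\}$, and the traction $\sigma=DW(\nabla u)\mathbf e_{n+1}\in H^{-1/2}_\loc(\Omega')$ is the same on both sides.

\begin{lemma}\label{basic}
After multiplying $E$ by a positive constant, we have $\sigma=f-M\phi$ in $B_3$, with $f$ smooth. Moreover $\sigma\in L^\infty_\loc(B_3)$, the law \eqref{law} holds in $B_3$, and
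\begin{equation}\label{zyg}
\ex_\phi(x,r)\le Cr\qquad\text{for all }x\in\R^n,\ r>0 .
\end{equation}
If $\phi\in C^{1,1/2}(\R^n)$, then $u$ is $C^{1,1/2}$ up to $B_2\times\{0\}$ from each side.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $U$ be the finite energy solution of the bulk equation in $\R^{n+1}\setminus\{y=0\}$ with jump $\phi$ and continuous traction. In case (D), $U$ is $\pm\frac12$ times the Poisson extension of $\phi$, and its traction is $-\frac12\Lambda\phi$.

In case (L), by symmetry it suffices to consider the frequency $\xi=\mathbf e_1$. Let $\vartheta=\frac{\lambda+\mu}{\lambda+3\mu}$. The decaying solution in $\{y>0\}$ with trace $ae^{ix_1}$ is $e^{ix_1-y}\big(a+\vartheta y(ia_1-a_3)(i,0,-1)\big)$, and the one in $\{y<0\}$ is obtained by reflection. Their tractions have amplitudes
\[
\mp\mu\big((1+\vartheta)a_1\mp i(1-\vartheta)a_3,\ a_2,\ (1+\vartheta)a_3\pm i(1-\vartheta)a_1\big).
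\]
Equating the two tractions, we find that the traction is $-\frac\mu2\operatorname{diag}\big(\frac{1+q}{1-q},1,\frac{1+q}{1-q}\big)$ times the jump.

In both cases we can thus normalize $E$ so that the traction of $U$ is $-M\phi$. The difference $u-U$ solves the bulk equation across $B_3\times\{0\}$, so it is smooth there. This gives $\sigma=f-M\phi$. The traces of $U$ are obtained from $\phi$ by smooth multipliers of degree zero, so the last assertion follows from Schauder estimates.

\smallskip
\textbf{Step 2.} By \eqref{crit}, $\langle\sigma,\psi-\phi\rangle\le\int\gamma(|\psi|-|\phi|)$ for all $\psi\in H^{1/2}(\R^n;\cC)$ with $\psi-\phi$ compactly supported in $B_3$. Hence $\langle\sigma,w\rangle\le\int\gamma|w|$ for test functions $w$ with values in $\cC$. This bounds $\sigma$, except for a lower bound on $\sigma_3$ in the constrained case.

For that we use the Lewy--Stampacchia argument. Let $\eta\ge0$ be a test function, $t>0$, and $w=t\eta-\phi_3$. The choice $\psi=\phi-(t\eta-w_+)\mathbf e_3$ satisfies $|\psi|\le|\phi|$. Since $\langle\Lambda w,w_+\rangle\ge0$ and $w_+\le t\eta$, we get
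\[
t\langle\sigma_3,\eta\rangle\ge\langle\sigma_3,w_+\rangle\ge\int\big(f_3-(1+q)t\Lambda\eta\big)w_+\ge-t\int|f_3|\eta-O(t^2).
\]
Thus $\sigma_3\ge-|f_3|$. The choices $\psi=(1\pm t\eta)\phi$ now complete the proof of \eqref{law}.

Finally, $\phi$ is locally the sum of a smooth function and of the convolution of a bounded, compactly supported function with the kernel of $M^{-1}$. This kernel is smooth away from the origin and homogeneous of degree $1-n$, which gives \eqref{zyg}.
\end{proof}

The next lemma provides compactness regardless of the size of the threshold.

\begin{lemma}\label{compact}
There is $\theta_0=\theta_0(n)\in(0,1)$ with the following property. Let $\psi\in C^0\cap H^{1/2}_\loc(\R^n)$ satisfy $|\psi|\le C_0(1+|x|)^\omega$ with $\omega<2$, and $M_0\psi\in L^\infty(B_{2R+1})$. Suppose that, for $|h|<1$,
\[
\delta_h\psi\cdot\delta_hM_0\psi\le C_0\big(|\delta_h\psi|^{3/2}+|h||\delta_h\psi|\big)\qquad\text{in }B_{2R}.
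\]
Then $\psi$ is bounded in $H^1(B_R)\cap C^{0,\theta_0}(B_R)$ in terms of $C_0$, $\omega$, $R$ and $M$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is bounded in $H^s(B_\rho)$, with $0\le s\le1$ and $\rho\le2R$, and let $\eta\in C_c^\infty(B_\rho)$. Multiply $\psi$ by a cutoff supported in $B_\rho$ and equal to $1$ near the support of $\eta$. Near that support this changes $M_0\psi$ by a function with bounded gradient, so the hypothesis persists there for small $h$, with a larger constant. For $w=\delta_h\psi$,
\[
\langle M(\eta w),\eta w\rangle=\int\eta^2w\cdot Mw+\frac12\iint(\eta(x)-\eta(z))^2\,w(x)\cdot\cK(x-z)w(z)\,dx\,dz .
\]
The double integral is at most $C\|w\|_{L^2}^2$, and $\|w\|_{L^2}\le C|h|^s$. So $\|\eta w\|_{H^{1/2}}\le C|h|^{3s/4}$, and $\psi$ is bounded in $H^{s'}_\loc(B_\rho)$ for $s'<\frac12+\frac34s$. Starting from $s=0$, three steps give a bound in $H^{9/8}_\loc(B_{2R})$. This suffices if $n=2$.

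If $n>2$ we are in case (D), and Kato's inequality gives $\Lambda|w|\le C$ near $\overline{B_R}$. By the mean value inequality for $\Lambda$ (see \cite[Section 2]{Sil}), in $B_R$ we have $|w|\le Cr+Cr^{-n/2}\|w\|_{L^2}$ for small $r$. Since $\|w\|_{L^2}\le C|h|$, we conclude by taking $r=|h|^{2/(n+2)}$.
\end{proof}

\section{A weighted inequality}

The main result of this section limits the size of $\phi$ around points where it is small.

\begin{proposition}\label{dini}
There are $\rho_0,C>0$ such that, if $z\in B_1$, $0<\rho\le\rho_0$ and $|\phi(z)|\le\rho$, then
\[
\frac1\rho\sup_{B_\rho(z)}|\phi|+\int_{|x-z|>\rho}\frac{|\phi(x)|}{|x-z|^{n+1}}\,dx\le C .
\]
\end{proposition}

The proof requires two lemmas on the linear operator $M$. In case (D) let $T=0$. In case (L), identify $\R^2$ with $\mathbb C$ and let
\[
TF(x)=\Big(qR_x\sum_{j=0}^2F'(e^{2\pi ij/3}x),\ 0\Big).
\]
Note that $|TF(x)|\le3|q|\sup_{\partial B_{|x|}}|F'|$. We define
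\[
\cB(\psi_1,\psi_2)=\int_{\R^n}\frac{\psi_1\cdot(I+T)M\psi_2}{|x|^{n+1}}\,dx,
\]
as a duality pairing where needed.

\begin{lemma}\label{positive}
If $\psi\in H^{1/2}(\R^n;\R^m)$ has compact support in $\R^n\setminus\{0\}$ and $\int\cK\psi=0$, then $\cB(\psi,\psi)\ge0$.
\end{lemma}

\begin{proof}
By density we may assume that $\psi$ is smooth.

\smallskip
\textbf{Step 1.} We pass to the Mellin transform. With $t=\log|x|$ and $\theta=x/|x|$, write $\psi=e^t\Psi(t,\theta)$ and $M\psi=\Sigma(t,\theta)$. Then
\[
\cB(\psi,\psi)=\iint\Psi\cdot(I+T)\Sigma\,d\theta\,dt .
\]
By assumption $M\psi(0)=0$. So $\Sigma$ decays exponentially as $t\to\pm\infty$, and its transform $\int e^{-st}\Sigma\,dt$ is holomorphic for $-n-1<\Re s<1$. We shall apply Plancherel's theorem on the line $s=i\tau$.

Let $H_k$ be a spherical harmonic of degree $k$, and let $-n<\Re z<0$. By Bochner's formula \cite[Chapter IV, Theorem 4.1]{SW}, the inverse Fourier transform of $|\xi|^{-n-z}H_k(\xi/|\xi|)$ is $c_k(z)|x|^zH_k(\theta)$, where
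\[
c_k(z)=C_n\,i^k\,2^{-z}\,\frac{\Gamma(\frac{k-z}2)}{\Gamma(\frac{k+n+z}2)} .
\]
This determines the transform of $\Sigma$ for $-n<\Re s<-1$, and then for $s=i\tau\neq0$ by analytic continuation. In particular, on harmonics of degree $k$ the operator $\Lambda$ corresponds to the multiplier
\[
p_k(s)=\frac{c_k(s)}{c_k(1+s)}=2G(k+n+s)\,G(k-1-s),\qquad G(z):=\frac{\Gamma(\frac{z+1}2)}{\Gamma(\frac z2)} .
\]

\smallskip
\textbf{Step 2.} We estimate $\kappa_k:=\cos\arg p_k(i\tau)$, which is even in $\tau$. Let $\tau>0$, write $j+i\tau=d_je^{i\beta_j}$, and let $\alpha_j=\arg G(j+i\tau)$. For $j\geq1$ we take the branch that vanishes at $\tau=0$. We have $G(z)G(z+1)=z/2$ and, for $\Re z>0$,
\[
\log\frac{G(z)}{G(z+1)}=-\int_0^\infty e^{-zt}\,\frac{\tanh(t/2)}t\,dt .
\]
Indeed, both sides tend to zero as $z\to+\infty$ and solve $F(z)+F(z+1)=\log\frac z{z+1}$. The function $e^{-jt}\tanh(t/2)/t$ is positive and decreasing, so its sine transform is nonnegative. Hence
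\[
\alpha_j+\alpha_{j+1}=\beta_j,\qquad\alpha_j\ge\alpha_{j+1}\ge0\qquad\text{for }j\ge1 .
\]
The recursion also gives $\alpha_0=\frac\pi2-\alpha_1$ and $\alpha_{-1}=\frac\pi2-\alpha_2$. All these angles lie in $[0,\frac\pi2]$, so
\[
\kappa_k=\cos(\alpha_{k-1}-\alpha_{k+n})\ge0 .
\]
This settles case (D), and the third component in case (L).

Let now $n=2$. For $j\ge1$,
\[
0\le\alpha_j-\alpha_{j+1}\le\alpha_j-\alpha_{j+2}=\beta_j-\beta_{j+1},\qquad\sin(\beta_j-\beta_{j+1})=\frac\tau{d_jd_{j+1}}\le\frac1{2j+1}.
\]
Therefore $\kappa_0=\sin2\alpha_2\ge\sin\beta_2$, and $\kappa_1=\sin(\beta_1-(\alpha_2-\alpha_3))\ge\frac\tau{d_1}-\frac\tau{d_2d_3}$. For $j\ge2$ we get $\kappa_j\ge\cos\big(\arcsin\frac1{2j-1}+\arcsin\frac1{2j+3}\big)$. In summary,
\begin{equation}\label{cos}
\kappa_0\ge\frac{d_0}{d_2},\qquad\kappa_1\ge\frac{2d_0}{3d_1},\qquad\kappa_2\ge0.88,\qquad\kappa_j\ge0.95\quad(j\ge3).
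\end{equation}

\smallskip
\textbf{Step 3.} We reduce the tangential part in case (L) to forms in two variables. Regard $\psi'$ as complex valued and $\theta$ as an angle, and let $\Psi_k$, $\Sigma_k$ be the coefficients of $e^{ik\theta}$ in $\Psi'$, $\Sigma'$. Then $(M\psi)'=\Lambda\psi'+q\Lambda S\overline{\psi'}$, where $S$ has symbol $e^{2i\arg\xi}$. Also, $(T\Sigma)_k=3q\overline{\Sigma_{2-k}}$ if $3$ divides $2-k$, and $(T\Sigma)_k=0$ otherwise. So the mode $k$ interacts only with the mode $2-k$.

The real and imaginary parts of $\Psi_1$ are acted on by the multipliers $(1\pm q)p_1$. Their contribution is nonnegative by Step 2.

For $j\ge0$, write the transforms of $\Psi_{-j}$ and $\overline{\Psi_{j+2}}$ as $c_j(1+s)a$ and $c_{j+2}(1+s)b$. Those of $\Sigma_{-j}$ and $\overline{\Sigma_{j+2}}$ are then $c_j(s)(a+qb)$ and $c_{j+2}(s)(b+qa)$. For $s=i\tau$ set
\[
w_j=\overline{c_j(1+s)}\,c_j(s),\qquad X=\frac{j-s}{j+2+s},\qquad Y=\frac{j-1+s}{j+3-s}.
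\]
We have $c_{j+2}(s)=-Xc_j(s)$ and $c_{j+2}(1+s)=-\overline Yc_j(1+s)$. Thus $w_{j+2}=XYw_j$, and $\Re w_j=\kappa_j|w_j|$. For $l=0,1$, let $\eps_l=1$ if $j\equiv l\pmod3$, and $\eps_l=0$ otherwise. The contribution of the two modes is the integral in $\tau$ of
\[
Q=\Re\Big\{w_j\Big[(\bar a-3q\eps_0Y\bar b)(a+qb)+(XY\bar b-3q\eps_1X\bar a)(b+qa)\Big]\Big\}.
\]
Let $Z=1-XY+3\eps_0Y-3\eps_1X$. If $\eps_0=1$, then with $h=a+qb$,
\[
Q=\Re w_j\,|h|^2+(1-q^2)\Re w_{j+2}\,|b|^2-q\Re(w_jZ\bar bh).
\]
If $\eps_0=0$, then with $h=b+qa$,
\[
Q=(1-q^2)\Re w_j\,|a|^2+\Re w_{j+2}\,|h|^2+q\Re(w_jZ\bar ah).
\]
Since $4(1-q^2)\ge32q^2$, in both cases $Q\ge0$ provided that
\begin{equation}\label{disc}
D_j:=\frac{|Z|^2}{|XY|}\le32\,\kappa_j\kappa_{j+2}.
\end{equation}

\smallskip
\textbf{Step 4.} We check \eqref{disc}, using \eqref{cos} and the identity
\[
1-XY=\frac{6(j+1)}{(j+2+s)(j+3-s)} .
\]
For $j=0$ we have $Z=\frac{3s(1+s)}{(2+s)(3-s)}$, so
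\[
D_0=\frac{9d_0d_1}{d_2d_3}\le9\kappa_0\le32\kappa_0\kappa_2 .
\]
For $j=1$ we have $Z=\frac{3s(5-s)}{(3+s)(4-s)}$, so
\[
D_1=\frac{9d_0d_5^2}{d_1d_3d_4}\le\frac{75}4\,\frac{d_0}{d_1}\le20\,\frac{d_0}{d_1}\le32\kappa_1\kappa_3 .
\]
For $j\ge2$ we have $1\le|X/Y|\le\frac{j(j+3)}{(j-1)(j+2)}$, and therefore
\[
\sqrt{D_j}\le\frac{6(j+1)}{\sqrt{(j-1)j(j+2)(j+3)}}+3\eps_0+3\eps_1\sqrt{\frac{j(j+3)}{(j-1)(j+2)}} .
\]
The right hand side decreases along each residue class modulo $3$. For $j=2,3,4$ it is less than $2.9$, $4.8$, $5.2$, respectively. Since $0.88\sqrt{32}>4.9$ and $0.95\sqrt{32}>5.3$, this proves \eqref{disc}.
\end{proof}

To apply Lemma \ref{positive} we must cut $\phi$ off near the origin. The next lemma shows that the leading error has a favourable sign.

\begin{lemma}\label{linear}
There are $R_0>1$, $c>0$, and a smooth radial $\chi:\R^n\to[0,1]$, with $\chi=0$ in $B_1$ and $\chi=1$ outside $B_{R_0}$, such that
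\[
\cB(\chi\ell,(1-\chi)\ell)\ge c|A|^2\qquad\text{for every linear map }\ell(x)=Ax .
\]
\end{lemma}

\begin{proof}
We regard radial functions as functions of $t=\log|x|$. For $h\in C_c^\infty(\R)$, the formulas above give
\[
\int_{\mathbb S^{n-1}}\ell(\theta)\cdot\big[(I+T)M(h\ell)\big](e^t\theta)\,d\theta=P_\ell(\partial_t)h .
\]
In case (D), $P_\ell=p_1\int_{\mathbb S^{n-1}}|\ell|^2$. In case (L), with $\ell'=ae^{i\theta}+be^{-i\theta}$ on $\mathbb S^1$,
\[
P_\ell(s)=2\pi p_1(s)\Big[|a|^2+q\Re a^2+\Big(1-3q^2\frac{1-s}{3+s}\Big)|b|^2\Big]+(1+q)p_1(s)\int_{\mathbb S^1}\ell_3^2 .
\]
Now $p_1(s)=-s\,G(n+1+s)\Gamma(\frac{1-s}2)/\Gamma(1-\frac s2)$. So $P_\ell(s)=-sP^*_\ell(s)$, where $P_\ell^*$ is holomorphic with polynomial growth for $|\Re s|\le\frac12$, and $P^*_\ell(0)\ge c|A|^2$.

For $h=1-\chi$, the spherical integral tends to zero as $t\to+\infty$. By scaling, its derivative is $-P_\ell(\partial_t)\chi'$. Hence it equals $P^*_\ell(\partial_t)\chi'$. Take $\chi(t)=\chi_0(t/J)$, where $\chi_0$ rises from $0$ to $1$ on $[0,1]$. As $J\to\infty$,
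\[
\cB(\chi\ell,(1-\chi)\ell)=\int\chi_0\,P^*_\ell(J^{-1}\partial_t)\chi_0'\,dt\longrightarrow\tfrac12P^*_\ell(0),
\]
uniformly for $|A|=1$. It suffices to fix $J$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dini}]
We translate $z$ to the origin, and set $\phi_\rho(x)=\phi(\rho x)/\rho$ and $\eta=1-\chi$. By \eqref{zyg}, there is $\ell(x)=Ax$ such that $\|\phi_\rho-\ell\|_*\le C$, where
\[
\|\psi\|_*=\|\psi\|_{C^{0,3/4}(B_{3R_0})}+\sup_{\R^n}\,(1+|x|)^{-3/2}|\psi| .
\]
The matrix function $\mathcal Z=M(\eta_0I)+\chi\cK$ is even, and is $O((1+|x|)^{-n-2})$. Since $M\phi$ is bounded near the origin,
\begin{equation}\label{moment}
\int\chi\cK\phi_\rho=\int\mathcal Z(\phi_\rho-\ell)-\int\eta_0M\phi_\rho=O(1).
\end{equation}
The matrix $\int\chi\eta\cK$ is positive definite. So there is $p\in\R^m$, with $|p|\le C$, such that Lemma \ref{positive} applies to $\psi_1=\chi(\phi_\rho-\eta p)$. With $\psi_2=\phi_\rho-\psi_1=\eta(\phi_\rho+\chi p)$, it gives
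\[
\cB(\psi_1,\psi_2)\le\cB(\psi_1,\phi_\rho)\le\cB(\chi\phi_\rho,\phi_\rho)+C .
\]
We have $|\cB(\chi v,\eta w)|\le C\|v\|_*\|w\|_*$, because $C^{0,3/4}\subset H^{1/2}_\loc$ and $M(\eta w)$ decays like $|x|^{-n-1}$. Lemma \ref{linear} and a change of variables then yield
\begin{equation}\label{A}
c|A|^2-C(1+|A|)\le\int\chi(x/\rho)\,\frac{\phi\cdot(I+T)M\phi}{|x|^{n+1}}\,dx .
\end{equation}

If $r_0$ and $\rho_0$ are small, $\gamma$ is as close as we wish to $g'(0)$ in $B_{r_0}$. By \eqref{law}, and since $3|q|<1$,
\[
\phi\cdot(I+T)\sigma\ge\Big(\inf_{B_{r_0}}\gamma-3|q|\sup_{B_{r_0}}\gamma\Big)|\phi|\ge2c|\phi|\qquad\text{in }B_{r_0}.
\]
Moreover $(I+T)f(0)=|x|^{n+1}\cK(x)\bar f$ for a constant vector $\bar f$ with $|\bar f|\le C$. Recall that $M\phi=f-\sigma$. After reducing $r_0$,
\[
\frac{\phi\cdot(I+T)M\phi}{|x|^{n+1}}\le\bar f\cdot\cK\phi-c\frac{|\phi|}{|x|^{n+1}}\qquad\text{in }B_{r_0}.
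\]
Take $\rho_0<r_0/(2R_0)$, and split the integral in \eqref{A} with a fixed cutoff between $B_{r_0/2}$ and $B_{r_0}$. The outer part is bounded because $\phi\in H^{1/2}$. The term containing $\bar f$ is bounded by \eqref{moment}. Therefore
\[
c|A|^2+c\int\chi(x/\rho)\frac{|\phi|}{|x|^{n+1}}\,dx\le C(1+|A|).
\]
This bounds $|A|$, hence $\sup_{B_{R_0}}|\phi_\rho|$, and it bounds the integral.
\end{proof}

\section{The scalar obstacle problem}

Let $L=L_b$. Let $v\in C^0\cap H^{1/2}_\loc(\R^n)$ be nonnegative, with growth of some order $\omega<2$. We say that $v$ \emph{solves the obstacle problem} in an open set $D$, with right hand side $F$, if for some constant $c$
\[
Lv\ge c+F\ \text{ in }D,\qquad Lv=c+F\ \text{ in }D\cap\{v>0\}.
\]
If $D=\R^n$ and $F=0$, we call $v$ a \emph{global solution}. For continuous $v$ and $F$, the distributional and viscosity meanings agree.

\begin{theorem}[{\cite[Corollaries 1.3 and 1.4]{RTW}}]\label{rtw}
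Let $\omega<2$ and $0<\theta<\frac12$. If $w\le(1+|x|)^\omega$ solves the obstacle problem in $B_1$ with $F=0$, then $\|w\|_{C^{1,1/2}(B_{1/2})}\le C$. If also $0\in\partial\{w>0\}$, then
\[
|w(x)-a(x\cdot e)_+^{3/2}|\le C|x|^{3/2+\theta}\qquad\text{in }B_{1/4},
\]
for some $a\in[0,C]$ and some unit vector $e$. Here $C$ depends only on $n$, $q$, $\omega$ and $\theta$.
\end{theorem}

In \cite{RTW} these estimates are stated for $w=\tilde w-\varphi$, where $\min\{L\tilde w,\tilde w-\varphi\}=0$ in $B_1$, with constants proportional to $\|\tilde w\|_{L^\infty(\R^n)}+\|\varphi\|_{C^3(B_1)}$. They hold for even homogeneous kernels that are positive and $C^1$ on the sphere. To reduce to that setting, cut $w$ off outside $B_2$. The right hand side becomes $c+\tilde f$, with $\tilde f$ bounded in every $C^k(B_{3/2})$. Testing the inequality gives $c\le C$. If $c$ is below a large negative constant, comparison with a smooth function vanishing at one point gives $w=0$ in $B_{3/4}$. Otherwise $|c|\le C$, and the Fourier transform provides a bounded smooth $\varphi$ with $L\varphi=-c-\tilde f$ in $B_1$.

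If a global solution has a free boundary point, we apply the expansion there at scales $R\to\infty$, with $\frac32+\theta>\omega$. If it has none, it is affine and nonnegative. Hence
\begin{equation}\label{class}
\text{every nonconstant global solution equals }a(x\cdot e-t)_+^{3/2},\quad a>0,\ |e|=1,\ t\in\R .
\end{equation}

We shall need the expansion when the right hand side is controlled at one point only.

\begin{lemma}\label{pointwise}
Let $\frac12<\beta\le1$. Suppose that $v\le(1+|x|)^{3/2}$ solves the obstacle problem in $B_1$, with $F$ continuous and $|F|\le|x|^\beta$, and that $0\in\partial\{v>0\}$. Then
\[
|v(x)-a(x\cdot e)_+^{3/2}|\le C|x|^{3/2+\eps}\qquad\text{in }B_1,
\]
with $0\le a\le C$ and $|e|=1$. The constants $C,\eps>0$ depend only on $n$, $q$ and $\beta$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $r\le\frac12$. For $|t|\le r^\beta$, let $w^t$ be the variational solution of
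\[
\min\{Lw^t-c-t,\,w^t\}=0\ \text{ in }B_r,\qquad w^t=v\ \text{ outside }B_r,
\]
where $Lw^t$ means $Lv+L(w^t-v)$. The solution of $Lh=1$ in $B_r$ with zero exterior data is at most $Cr$. So the comparison principle gives
\[
|w^t-v|\le Cr^{1+\beta},\qquad|w^t-w^{t'}|\le Cr|t-t'|,\qquad w^{-r^\beta}\le v\le w^{r^\beta}.
\]
We claim that for some $t$ either $0\in\partial\{w^t>0\}$ or $w^t\equiv0$.

Suppose not. The set $I=\{t:w^t(0)=0\}$ is closed and nonempty, and for $t\in I$ the function $w^t$ vanishes near $0$. By \eqref{super}, $Lw^t$ has no local minimum at $0$, so $Lw^t(0)>c+t$. By Theorem \ref{rtw}, $Lw^t(0)$ is continuous in $t$. Hence $I$ is also open in $[-r^\beta,r^\beta]$, and so $r^\beta\in I$. Then $v$ vanishes near $0$, a contradiction.

\smallskip
\textbf{Step 2.} Let $N(r)=1+\sup_{R\ge r}R^{-3/2}\sup_{B_R}v$. We apply Theorem \ref{rtw} to the function found in Step 1. This gives $P_r=a_r(x\cdot e_r)_+^{3/2}$, with $0\le a_r\le CN(r)$, such that
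\[
|v-P_r|\le Cr^{1+\beta}+CN(r)r^{-1/4}|x|^{7/4}\qquad\text{in }B_{r/4}.
\]
With $p=\frac23(1+\beta)>1$, it follows that $N(r^p)\le CN(r)$. By iteration, $N(r)\le C|\log r|^C$. For small $r$ and $\rho=r^{(1+p)/2}$, the last display then gives $|v-P_r|\le C\rho^{3/2+\eps}$ in $B_\rho$, for some $\eps>0$. By homogeneity, the profiles associated with $\rho$ and $\rho/2$ differ by at most $C\rho^\eps$ in $B_1$. Summing over dyadic scales, we conclude.
\end{proof}

\section{Blow up profiles}

Let $(\phi_k,\sigma_k)$ satisfy \eqref{law} with threshold $\gamma_k$ on balls that exhaust $\R^n$, with $\phi_k$ continuous and $\sigma_k$ locally bounded. We call it a \emph{blow up sequence} if there are affine maps $\ell_k$, vectors $\beta_k$, and numbers $\Gamma_k\geq0$ such that:
\begin{itemize}
\item $\psi_k:=\phi_k-\ell_k$ converges to some $\psi$ locally uniformly and in $H^{1/2}_\loc$, and $|\psi_k|\le C(1+|x|)^\omega$ with $\omega<2$;
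\item $\tau_k:=\sigma_k-\beta_k$ converges to $\tau:=-M_0\psi$ in $H^{-1/2}_\loc$;
\item $\gamma_k-\Gamma_k\to0$ locally uniformly.
\end{itemize}
In all applications $\beta_k=\int\eta_0\sigma_k$ and $\Gamma_k=\gamma_k(0)$. We write $\|\ell\|=\sup_{B_1}|\ell|$. The sequence is \emph{open} if, for some unit vector $b$,
\[
|\phi_k(0)|\to\infty\qquad\text{and}\qquad\phi_k/|\phi_k(0)|\to b\quad\text{locally uniformly}.
\]
We first show that a large threshold fixes the direction of the jump.

\begin{lemma}\label{flat}
Consider a blow up sequence with $\Gamma_k\to\infty$.
\begin{itemize}
\item[(a)] If $\ell_k$ is bounded and $\lim\phi_k\not\equiv0$, then $c=\lim(|\hat\beta_k|-\Gamma_k)$ is finite and $\phi_k\to vb$, where $b=\lim\hat\beta_k/\Gamma_k$ and $v\ge0$. Moreover $L_bv\ge c$, with equality in $\{v>0\}$.
\item[(b)] If $\|\ell_k\|\to\infty$, then the sequence is open, with $b=\lim\hat\beta_k/\Gamma_k$, and $\tau\cdot b$ is constant.
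\end{itemize}
\end{lemma}

\begin{proof}
Let $b_k=\hat\beta_k/|\hat\beta_k|$, or $b_k=0$ if $\hat\beta_k=0$. By \eqref{law},
\begin{gather}
|\hat\beta_k|+\tau_k\cdot b_k=\sigma_k\cdot b_k\le\gamma_k,\label{one}\\
0\le|\hat\beta_k|\big(|\phi_k|-b_k\cdot\phi_k\big)\le\tau_k\cdot\phi_k+(|\hat\beta_k|-\gamma_k)|\phi_k| .\label{two}
\end{gather}
Let $t_k=1$ in case (a) and $t_k=\|\ell_k\|$ in case (b). Then $\phi_k/t_k\to\Phi\not\equiv0$, locally uniformly and in $H^{1/2}_\loc$.

By \eqref{one}, $|\hat\beta_k|-\Gamma_k$ is bounded above. Divide \eqref{two} by $t_k$ and integrate against test functions $\eta\ge0$. This shows that $|\hat\beta_k|-\Gamma_k$ is bounded below, so it tends to some $c$. The right hand side then stays bounded while $|\hat\beta_k|\to\infty$. Hence $\Phi=vb$, with $v\geq0$ and $b=\lim b_k$.

In the limit, \eqref{one} gives $\tau\cdot b+c\le0$, and \eqref{two} gives $\langle\tau\cdot b+c,\eta v\rangle\ge0$. So $\tau\cdot b+c=0$ in $\{v>0\}$, which proves (a). In case (b), $v$ is affine and nonnegative, so $v\equiv1$.
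\end{proof}

\begin{lemma}\label{open}
Consider an open blow up sequence such that $|\delta_h\psi|\le C_h(1+|x|)^{1/2}$ for every $h$. If $\psi$ is not affine, then we are in the constrained case, and $\phi_{k,3}$ converges to a nonconstant global solution for $L_{\mathbf e_3}$.
\end{lemma}

\begin{proof}
We may assume $\psi_k(0)=0$. Let $t_k=|\phi_k(0)|$ and $\kappa=\lim\Gamma_k/t_k\in[0,\infty]$. In the constrained case $\ell_{k,3}\ge-C_R$ in each $B_R$. So either $\phi_{k,3}\to\infty$ locally uniformly, or $\ell_{k,3}$ is bounded.

\smallskip
\textbf{Case 1: $\kappa=\infty$.} By Lemma \ref{flat}(b), $b_k\to b$ and $\tau\cdot b$ is constant. Let $\perp$ denote the component orthogonal to $b_k$. Multiplying \eqref{one} by $b_k\cdot\phi_k\geq0$ and using \eqref{two}, we get
\[
\frac{\gamma_k|\phi_k^\perp|^2}{2|\phi_k|}\le\gamma_k\big(|\phi_k|-b_k\cdot\phi_k\big)\le\tau_k\cdot\phi_k^\perp .
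\]
Thus $\frac{\Gamma_k}{t_k}\int_{B_R}|\ell_k^\perp+\psi_k^\perp|^2\le C_R(1+\|\ell_k^\perp\|)$. It follows that $\ell_k^\perp$ is bounded and $\phi_k^\perp\to0$. So $\psi=vb$ up to an affine map, with $L_bv$ constant. Hence $\psi$ is affine.

\smallskip
\textbf{Case 2: $\kappa<\infty$, and either $\cC=\R^m$ or $\phi_{k,3}\to\infty$.} On each ball, $\sigma_k=\gamma_k\phi_k/|\phi_k|$ for large $k$. Let $\perp$ now denote the component orthogonal to $\phi_k(0)$. Locally uniformly,
\[
\sigma_k-\frac{\Gamma_k}{t_k}\phi_k(0)=X_k+o(1+|X_k|),\qquad X_k:=\frac{\Gamma_k}{t_k}\big(\ell_k^\perp+\psi_k^\perp\big).
\]
Since $\nabla\sigma_k$ is bounded in distributions, the linear maps $\frac{\Gamma_k}{t_k}\ell_k^\perp$ are bounded. In the limit, $M_0\psi+\kappa(I-b\otimes b)\psi$ is affine. The symbol of this operator is smooth and invertible for $\xi\neq0$. So the Fourier transform of $\psi$ is supported at the origin, and $\psi$ is affine.

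\smallskip
\textbf{Case 3: $\kappa<\infty$, the constraint is present, and $\phi_{k,3}\to v\ge0$.} Here $\sigma_k'=\Gamma_k\phi_k'/|\phi_k'|+o(1)$. Since $M$ is block diagonal, the argument of Case 2 shows that $\psi'$ is affine. So $v$ is not constant.

We have $\sigma_{k,3}\le\gamma_k\phi_{k,3}/|\phi_k|$, with equality where $\phi_{k,3}>0$. Hence $\beta_{k,3}$ has a finite limit $c$, and for $L=L_{\mathbf e_3}$,
\[
Lv+\kappa v\ge c,\qquad\text{with equality in }\{v>0\}.
\]
It remains to exclude $\kappa>0$. The function $w=\delta_hv$ satisfies $Lw+\kappa w\le0$ in $\{w>0\}$. If $\kappa>0$ and $C$ is large, $\Theta=C+(1+|x|^2)^{3/8}$ is a strict supersolution that grows faster than $w$. The maximum principle gives $w\le t\Theta$ for all $t>0$. So $\delta_hv\le0$ for all $h$, and $v$ is constant, a contradiction.
\end{proof}

The last lemma will be used for sequences with bounded threshold.

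\begin{lemma}\label{liouville}
Let $\Phi\in C^0\cap H^{1/2}_\loc(\R^n)$ satisfy $\Phi=o(|x|)$ at infinity and $M_0\Phi\in L^\infty$. Suppose that, for some $\beta\in\R^m$, the pair $(\Phi,\beta-M_0\Phi)$ satisfies \eqref{law} in $\R^n$ with a constant threshold $\Gamma>0$. Then $\Phi$ is constant.
\end{lemma}

\begin{proof}
By \eqref{mono}, $\delta_h\Phi\cdot\delta_hM_0\Phi\le0$, and the same holds for all rescalings of $\Phi$. Let $S(R)=\sup_{B_R}|\Phi|$. If $S(R)=O(R^{\theta_0/2})$, Lemma \ref{compact} gives $[\Phi]_{C^{0,\theta_0}(B_R)}\le CR^{-\theta_0/2}$, so $\Phi$ is constant.

Otherwise, let $R_k$ maximize $S(R)/(R^{\theta_0/2}+R/k)$ over $R\ge1$. Then $R_k\to\infty$, and $\phi_k=\Phi(R_k\,\cdot)/S(R_k)$ satisfies
\[
|\phi_k|\le1+|x|,\qquad\sup_{B_1}|\phi_k|=1,\qquad\phi_k(0)\to0 .
\]
By Lemma \ref{compact} we obtain a blow up sequence, with $\ell_k=0$ and $\Gamma_k=\Gamma R_k/S(R_k)\to\infty$. Lemma \ref{flat}(a) gives a nonconstant global solution with at most linear growth. This contradicts \eqref{class}.
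\end{proof}

\section{Phase separation and optimal regularity}

Given $x_k\in B_1$ and $r_k,\eps_k>0$, we consider the rescalings
\begin{equation}\label{rescale}
\phi_k(x)=\frac{\phi(x_k+r_kx)}{\eps_k},\qquad(\sigma_k,\gamma_k,f_k)(x)=\frac{r_k}{\eps_k}(\sigma,\gamma,f)(x_k+r_kx).
\end{equation}
They satisfy \eqref{law} and $\sigma_k=f_k-M\phi_k$ in $B_{1/r_k}$. The next proposition describes the only ways in which regularity could fail.

\begin{proposition}\label{alternative}
Let $0<\alpha\le\frac12$. Suppose that $\gamma\in C^{0,\alpha}$ and $\phi\notin C^{1,\alpha}_\loc(B_1)$. Then there is a blow up sequence of the form \eqref{rescale}, with $r_k\to0$ and $\eps_k/r_k^{1+\alpha}\to\infty$, and a nonconstant global solution $v\le C(1+|x|)^{1+\alpha}$, such that one of the following holds:
\begin{itemize}
\item[(i)] $\Gamma_k\to\infty$ and $\phi_k\to vb$, as in Lemma \ref{flat}\textup{(a)};
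\item[(ii)] the sequence is open, we are in the constrained case, and $\phi_{k,3}\to v$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{zyg}, the quantity
\[
N_k=\sup_{x\in B_1,\ r>0}\frac{(1-|x|)^2\ex_\phi(x,r)}{r^{1+\alpha}+r/k}
\]
is finite, and by assumption $N_k\to\infty$. Choose $(x_k,r_k)$ where the quotient is at least $N_k/2$, and let $\eps_k=\ex_\phi(x_k,r_k)\le Cr_k$. Then $\eps_k/r_k^{1+\alpha}\to\infty$. Since $\phi$ is bounded, $R_k:=(1-|x_k|)/(2r_k)\to\infty$. Moreover
\[
\ex_{\phi_k}(0,1)=1,\qquad\ex_{\phi_k}(x,r)\le8\max\{r,r^{1+\alpha}\}\quad\text{for }|x|\le R_k,\ r>0 .
\]
Let $\ell_k$ be a best affine approximation of $\phi_k$ in $B_1$. Then $\psi_k=\phi_k-\ell_k$ is bounded in $C^{0,3/4}_\loc$, and $|\psi_k|\le C(1+|x|)^{1+\alpha}$. The oscillations of $\gamma_k$ and $f_k$ on each ball are $O(r_k^{1+\alpha}/\eps_k)$. So we have a blow up sequence. Its limit $\psi$ is not affine, and the bound on the excess gives $|\delta_h\psi|\le C_h(1+|x|)^\alpha$. Let $\rho_k=|\phi(x_k)|$.

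\smallskip
\textbf{Case 1: $\rho_k/r_k\to\infty$.} By Proposition \ref{dini} and \eqref{zyg}, the functions $\phi(x_k+\rho_k\,\cdot)/\rho_k$ are equicontinuous near the origin. So the sequence is open, and Lemma \ref{open} gives (ii).

\smallskip
\textbf{Case 2: $\rho_k\le Cr_k$ and $\eps_k/r_k\to0$.} Since $\gamma(x_k)\to g'(0)>0$, we have $\Gamma_k\to\infty$. Lemmas \ref{flat} and \ref{open} give (i) or (ii).

\smallskip
\textbf{Case 3: $\rho_k\le Cr_k$ and $\eps_k\ge cr_k$.} Now $\Gamma_k\to\Gamma\in(0,\infty)$, and $\sigma_k$ is uniformly bounded. By Proposition \ref{dini}, $\phi_k$ converges to a function $\Phi$ with
\[
\int_{|x|>1}\frac{|\Phi|}{|x|^{n+1}}\,dx<\infty,\qquad\ex_\Phi(x,r)\le Cr .
\]
By the first bound, $\Phi(R\,\cdot)/R\to0$ in $L^1_\loc$ as $R\to\infty$. By the second, the convergence is locally uniform, so $\Phi=o(|x|)$. The law \eqref{law} passes to the weak$^*$ limit of $\sigma_k$. By Lemma \ref{liouville}, $\Phi$ is constant. Since $\psi$ is not affine, this case does not occur.
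\end{proof}

By \eqref{g} and \eqref{zyg}, $\gamma\in C^{0,\alpha}$ for all $\alpha<\frac12$. Proposition \ref{alternative} and \eqref{class} therefore give
\[
\phi\in C^{1,\alpha}(\R^n),\qquad\sigma\in C^{0,\alpha}(B_2)\qquad\text{for all }\alpha<\tfrac12 .
\]
We use this with $\alpha=\frac25$. There is $r_0>0$ with the following property. Let $z\in\overline{K_u}\cap B_{3/2}$ with $|\phi(z)|\le r_0$. Then $\gamma\ge g'(0)/2$ in $B_{2r_0}(z)$, the vector $b_z:=\hat\sigma(z)/\gamma(z)$ has length one, and in $B_{2r_0}(z)$
\begin{gather}
\big|\phi-|\phi|b_z\big|\le C|x-z|^{2/5}|\phi|\le\tfrac12|\phi|,\label{direction}\\
|\phi|\le4|\phi(z)|+C|x-z|^{7/5},\label{growth}\\
0\le\gamma-\sigma\cdot b_z,\qquad\text{and}\qquad\gamma-\sigma\cdot b_z\le C|x-z|^{4/5}\ \text{ on }K_u .\label{quadratic}
\end{gather}
Indeed, \eqref{direction} follows from $\phi=|\phi|\hat\sigma/\gamma$. It gives $|\phi(z+h)|\le2b_z\cdot(\phi(z+h)+\phi(z-h))$, and hence \eqref{growth}. For \eqref{quadratic}, note that on $K_u$
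\[
\gamma-\sigma\cdot b_z=\frac\gamma2\Big|\frac{\hat\sigma}\gamma-b_z\Big|^2+(\hat\sigma-\sigma)\cdot b_z .
\]
The last term appears only in the constrained case, where it equals $\sigma_3(x)_-\,\sigma_3(z)_+/\gamma(z)\le C|\sigma(x)-\sigma(z)|^2$.

For $m=1$, \eqref{direction} is the separation of the two phases. In general it allows us to treat the problem as a perturbation of a scalar one.

\begin{lemma}\label{front}
The expansion \eqref{expansion} holds uniformly for $z\in\partial K_u\cap B_{3/2}$, with $a_z\le C$.
\end{lemma}

\begin{proof}
Translate $z$ to the origin, and write $b=b_z$. Let $v=\eta\,\phi\cdot b\ge0$, where $\eta$ is a cutoff between $B_{r_0}$ and $B_{2r_0}$. The function $w=\phi-vb$ is bounded in $C^{1,2/5}(\R^n)$, and $|w|\le C|x|^{9/5}$ by \eqref{direction} and \eqref{growth}. For $r=|x|<1$, split the integral defining $Mw(x)$ at $|h|=\rho:=r^{9/7}$ and at $|h|=2r$. This gives
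\[
|Mw(x)-Mw(0)|\le C\big(\rho^{2/5}+r^{9/5}\rho^{-1}+r^{4/5}\big)\le Cr^{18/35}.
\]
In $B_{r_0}$ we have $L_bv=b\cdot(f-Mw-\sigma)$. By \eqref{quadratic},
\[
L_bv\ge b\cdot(f-Mw)-\gamma+\min\{\gamma-\sigma\cdot b,\ C|x|^{4/5}\},
\]
with equality in $\{v>0\}$. By \eqref{g} and \eqref{growth}, $|\gamma-\gamma(0)|\le C|x|^{7/10}$. So the right hand side is a constant plus $O(|x|^{18/35})$. Since $\frac{18}{35}>\frac12$, Lemma \ref{pointwise} applies after a fixed rescaling. We may take $\eps\le\frac3{10}$, so that $w$ is absorbed in the remainder.
\end{proof}

In the constrained case there is a second free boundary, where the lips of the crack come into contact. We need an estimate there that does not degenerate near $\partial K_u$.

\begin{lemma}\label{contact}
In the constrained case, $\phi_3(x)\le C|x-z|^{3/2}$ for all $z\in\partial\{\phi_3>0\}\cap B_{3/2}$ and all $x$.
\end{lemma}

\begin{proof}
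Translate $z$ to the origin, and let $v=\phi_3$, $L=L_{\mathbf e_3}$ and $t=|\phi(0)|$. If $t=0$, we use Lemma \ref{front}. In $K_u$, with $V=\gamma/|\phi|$, we have
\begin{equation}\label{robin}
Lv\ge f_3-Vv,\qquad\text{with equality in }\{v>0\}.
\end{equation}
If $t$ exceeds a fixed $t_0>0$, Lemma \ref{pointwise} applies in a ball of fixed radius. So let $0<t\le t_0$, with $t_0$ small, and set $d=t^{3/4}$.

The third component of $b_z$ vanishes. By \eqref{direction} and \eqref{growth},
\[
v\le Ct^{5/4}\ \text{ in }B_{2d},\qquad v\le C|x|^{3/2}\ \text{ outside }B_d .
\]
By \eqref{growth} and interpolation, $|\nabla\phi|\le Ct^{2/7}$ in $B_{t^{5/7}}$. As $t^{2/7}d=o(t)$, we get $t/2\le|\phi|\le2t$ and $|\nabla\phi|\le t/d$ in $B_{2d}$. So $V$ is comparable to $1/t$ there, and
\[
|\delta_hV|\le Ct^{-1}\big(|h|/d+|h|^{1/2}\big)\qquad\text{in }B_d,\text{ for }|h|\le d .
\]

Since $\nabla v(0)=0$, we have $|\nabla v|\le C|x|^{1/3}$. Hence, for $|h|\le d$ and outside $B_d$,
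\[
\delta_hv\le\Theta:=C|h|d^{1/3}\big((1+|x/d|^2)^{1/6}-1\big).
\]
Note that $|L\Theta|\le C|h|t^{-1/2}$. If $v(h)>0$, then $\delta_hv-\Theta$ has a positive maximum at some $\bar x\in B_d$, and $\delta_hv(\bar x)\ge v(h)$. At $\bar x$, \eqref{robin} gives
\[
L\Theta\le L\delta_hv\le\delta_hf_3-V(\bar x+h)\,\delta_hv-v\,\delta_hV .
\]
Therefore $v(h)\le C(t^{1/2}|h|+t^{5/4}|h|^{1/2})$. We use this for $|h|\ge t^{3/2}$, and the bound $v(h)\le C|h|^{4/3}$ for smaller $h$. Together they give $v(h)\le Ct^{1/2}|h|$ in $B_d$.

Thus $\tilde v(x)=t^{-3/2}v(tx)$ satisfies $\tilde v\le C(|x|+|x|^{3/2})$ in $\R^n$. By \eqref{robin}, it solves the obstacle problem in $B_1$ with $|F|\le C|x|$. Lemma \ref{pointwise} gives $\tilde v\le C|x|^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, it suffices to show that $\phi\in C^{1,1/2}_\loc(B_1)$. Suppose not. Since $\phi$ is Lipschitz, $\gamma\in C^{0,1/2}$, and Proposition \ref{alternative} applies with $\alpha=\frac12$. We exclude both alternatives, recalling that $r_k^{3/2}/\eps_k\to0$.

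\smallskip
\textbf{Case (i).} If $\operatorname{dist}(x_k,\partial K_u)\le Cr_k$, Lemma \ref{front} gives $\phi_k\to0$, which is impossible. So this distance divided by $r_k$ tends to infinity. As $v\not\equiv0$, on each ball $\phi_k$ has no zeros for large $k$. Since $\phi(x_k)\to0$, we may use \eqref{quadratic} at $x_k$, and we obtain
\[
|\gamma_k-\sigma_k\cdot b_{x_k}|\le C_R\,r_k^{9/5}/\eps_k\to0\qquad\text{in }B_R .
\]
By continuity of $\sigma$, $b_{x_k}\to b$. So $L_bv=-\tau\cdot b$ is constant. Then $v$ is affine and nonnegative, hence constant, a contradiction.

\smallskip
\textbf{Case (ii).} In the same way, Lemma \ref{contact} shows that $\phi_{k,3}>0$ on each ball for large $k$. The sequence then satisfies \eqref{law} with $\cC=\R^3$. By Lemma \ref{open}, its limit $\psi$ is affine, again a contradiction.
\end{proof}

\section{Regularity of the free boundary}

\begin{proof}[Proof of Theorem \ref{fb}]
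The expansion is Lemma \ref{front}. We may assume that the point under consideration is the origin.

\smallskip
\textbf{Case 1: $a_0>0$.} Let $P_z(x)=a_z(x\cdot e_z)_+^{3/2}$. Compare the expansions of $|\phi|$ at $z,z'\in\partial K_u$ on a ball of radius $|z-z'|^{1/2}$. This gives $|P_z-P_{z'}|\le C|z-z'|^{\eps/2}$ in $B_1$. So, near the origin, $a_z\ge a_0/2$ and $|e_z-e_{z'}|\le C|z-z'|^{\eps/2}$. Since $\phi(z')=0$, the expansion at $z$ bounds $(z'-z)\cdot e_z$ from above. Exchanging $z$ and $z'$, we get
\begin{equation}\label{whitney}
|(z'-z)\cdot e_z|\le C|z-z'|^{1+\eps/2}.
\end{equation}
Hence, in a small ball $B_r$, the set $\partial K_u$ meets each line parallel to $e_0$ at most once. It also avoids the cones $D^\pm=B_r\cap\{\pm x\cdot e_0>|x|/2\}$. By the expansion, $D^+\subset K_u$.

Suppose that $D^-$ meets $K_u$. Then $D^-\subset K_u$, and \eqref{quadratic} gives $\sigma\cdot b_0=\gamma(0)+O(|x|^{7/10})$ in $D^-$. As $\rho\to0$ we have $\rho^{-3/2}\phi(\rho\,\cdot)\to P_0b_0$, so $L_{b_0}P_0$ is constant in $D^-$. This contradicts \eqref{super}.

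Thus $\phi=0$ in $D^-$, and every line parallel to $e_0$ and close to the origin meets $\partial K_u\cap B_r$ exactly once. By \eqref{whitney} and the H\"older continuity of $e_z$, the resulting graph is $C^{1,\eps/2}$. This proves (i).

\smallskip
\textbf{Case 2: $a_0=0$.} Let $S(r)=\sup_{B_r}|\phi|$ and $\omega_0=\frac32+\eps$, so that $S(r)\le Cr^{\omega_0}$. Suppose that $S(r)/r^\omega$ is unbounded for some $\omega\in(\omega_0,2)$. Choose $r_k$ where $S(r)/(r^\omega+r^{\omega_0}/k)$ is at least half its supremum. Consider \eqref{rescale} with $x_k=0$ and $\eps_k=S(r_k)$. Then $r_k\to0$, $r_k^2/\eps_k\to0$, $\Gamma_k\to\infty$, and
\[
\sup_{B_1}|\phi_k|=1,\qquad|\phi_k|\le2\max\{|x|^{\omega_0},|x|^\omega\}.
\]
Moreover
\[
|\nabla f_k|\le Cr_k^2/\eps_k,\qquad|\delta_h\gamma_k|\le C(r_k^2/\eps_k)^{1/2}|\delta_h\phi_k|^{1/2}.
\]
By \eqref{mono} and Lemma \ref{compact}, we have a blow up sequence with $\ell_k=0$. By Lemma \ref{flat}(a) and \eqref{class}, $\phi_k\to vb_0$, where $v=a(x\cdot e-t)_+^{3/2}$ with $a>0$, and $L_{b_0}v\ge c$. The bound near the origin forces $t>0$. So $L_{b_0}v(0)>c$, by \eqref{super}.

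On the other hand, $M_0\phi_k(0)=-\int(\cK+M(\eta_0I))\phi_k$. By dominated convergence, $\tau_k(0)\cdot b_0\to-L_{b_0}v(0)$. Since $0\in\partial K_u$,
\[
\Gamma_k=\sigma_k(0)\cdot b_0\le|\hat\beta_k|+\tau_k(0)\cdot b_0 .
\]
In the limit $L_{b_0}v(0)\le c$. This contradiction proves (ii).
\end{proof}

\end{document}
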